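\documentclass[a4paper]{article}

\usepackage[boxruled,lined,linesnumbered]{algorithm2e}
\usepackage{amsthm,amsmath,amssymb}

\title{A Short Proof of the Pass--Space Trade-off for\\
Depth First Search in the Semi-streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newcommand{\II}{{\cal I}}
\newcommand{\cnt}{\mathit{count}}
\newcommand{\lev}{\mathit{level}}
\newcommand{\invbox}[1]{\par\medskip\noindent
  \fbox{\parbox{0.97\linewidth}{#1}}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Many classical graph algorithms begin by building a depth first search (DFS)
tree. In the semi-streaming model the edges of a graph with $n$ vertices and
$m$ edges can only be read sequentially, and the aim is to build such a tree
in few passes with little memory. Khan and Mehta proved that
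$\lceil h/k\rceil$ passes, $O(nk)$ space and amortized $O(m+nk)$ time per pass
suffice, where $h$ is the height of the tree that is output. Their proof
relies on an incremental DFS algorithm. The simplest proof known to us, due to
Chang, Farach-Colton, Hsu and Tsai, relies instead on the theory of sparse
certificates for vertex connectivity.

We give a proof that imports neither. It keeps the outline of Chang et al.\
and replaces the theory of certificates by one invariant of maximum
cardinality search, which is checked in two short cases. The only outside fact
used is that ordinary DFS builds a DFS tree in linear time. The proof gives
the whole theorem, with $O(m+n)$ time in every pass.
\end{abstract}

\section{Introduction}
Since the work of Tarjan~\cite{Tarjan72}, depth first search (DFS) has been a
standard route to linear time graph algorithms, with biconnectivity and
planarity testing~\cite{HopcroftT74} among the best known examples. These
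algorithms assume that any adjacency list can be inspected at any moment. This
paper concerns the construction of a DFS tree of an undirected graph when the
edges can only be read in sequence.

In the semi-streaming model~\cite{Muthukrishnan05,FeigenbaumKMSZ05} the edges
arrive in an arbitrary order, and the memory is close to linear in the number
$n$ of vertices. An algorithm may read the stream several times, and each
reading is called a {\em pass}. To study how passes trade against memory, one
allows $O(nk)$ words for a parameter $k$.

Khan and Mehta~\cite{KhanM19} showed that in this space a DFS tree can be
built at the rate of $k$ levels per pass. They restructure a spanning tree as
the edges arrive, in such a way that no vertex ever moves towards the root.
The restructuring, and the amortized analysis behind its running time, come
from the incremental DFS algorithm of Baswana and Khan~\cite{BaswanaK17}.

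Chang et al.~\cite[Section~4.1]{ChangFHT20} later gave a simpler proof of the
bounds on passes and space. They observed that the top levels of any DFS tree
of a strong certificate for vertex connectivity extend to a DFS tree of the
graph. The difficulty then lies in obtaining the certificate, for which they
cite Eppstein et al.~\cite{EppsteinGIN97}, who in turn build on the sparse
certificate theorems of~\cite{NagamochiI92,CheriyanKT93}. Other trade-offs are
also known: about $\sqrt n$ passes suffice with $O(n\,\mathrm{polylog}\,n)$
space~\cite{ChangFHT20}, and one pass suffices with $O(n^{3/2})$
words~\cite{CheungTY26}. These do not imply the theorem of Khan and Mehta when
$k$ and $h$ are small.

The algorithmic ideas we use all have precedents. Advancing $k$ levels per
pass is due to Khan and Mehta, and doing so by an ordinary DFS of a
certificate is due to Chang et al. Our procedure for discarding edges is that
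of Nagamochi and Ibaraki~\cite{NagamochiI92}, and its vertex order is the
maximum cardinality search of Tarjan and Yannakakis~\cite{TarjanY84}. Applying
it to a buffer of the stream follows Eppstein et al.~\cite{EppsteinGIN97} and
Zelke~\cite{Zelke07}. Our contribution is the proof.

\subsection{Our Results}
We give a self-contained proof of the following statement.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges, and let
$k\ge 1$ be an integer. A deterministic streaming algorithm computes a DFS
tree of $G$ in at most $\lceil h/k\rceil$ passes, where $h$ is the height of
the computed tree. It uses $O(nk)$ space and $O(m+n)$ time in each pass.
\end{theorem}

This contains the main theorem of Khan and Mehta~\cite[Theorem~1.2]{KhanM19},
whose time bound is amortized $O(m+nk)$ per pass. Since $h\le n$, it also
gives their bound of $\lceil n/k\rceil$ passes. The sharper time bound could
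also be obtained by combining~\cite{ChangFHT20,NagamochiI92,Zelke07}, and we
regard it as a by-product.

The saving lies in the step that Chang et al.\ leave to citations. Written out
in full, the known route has several stages. The edges are split into forests,
and the union of the first few forests is shown to preserve the number of
disjoint paths between any two vertices, up to a
threshold~\cite{NagamochiI92}. This is translated into a statement about
separators, and is then shown to survive the arrival of further edges
(see~\cite[Lemmas~2 and~3]{Zelke07}).

We need no forests, no disjoint paths and no form of Menger's theorem. We fix
one small set $S$ of vertices and follow the search. At every moment, the
unscanned vertices outside $S$ that have more scanned neighbours than $S$ has
scanned members lie in a single component after $S$ is deleted. This one
observation does all the work. Other proofs and extensions of the
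Nagamochi--Ibaraki theorem appear
in~\cite{CheriyanKT93,FrankIN93,EvenIR98}, and induction along the same vertex
order is familiar from~\cite{FrankIN93,StoerW97}. We have not seen the
invariant in this form, though its consequence, Lemma~\ref{lem:thin}, is known.

\subsection{Overview}
Section~\ref{sec:prelim} fixes the notation and records that the common
ancestors of two unrelated vertices of a DFS tree separate them.
Section~\ref{sec:thin} shows how to thin a stored graph to $O(nk)$ edges
without creating a new separation by at most $k$ vertices.
Section~\ref{sec:final} puts the two together. If we run DFS on the thinned
graph, the endpoints of any cross edge must have more than $k$ common
ancestors, so each pass pushes all cross edges $k$ levels further down.
Pseudocode is collected in Appendix~\ref{sec:code}.

\section{Preliminaries}\label{sec:prelim}
Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices and $m$
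edges. Space is counted in words of $O(\log n)$ bits, and the time of a pass
includes all computation done before the next pass starts. We assume that $G$
is connected and fix any root $r\in V$. For a graph that may be disconnected
we follow~\cite{KhanM19} and let $r$ be a new vertex adjacent to all others.
The algorithm generates these extra edges itself in each pass, which does not
affect the bounds.

For a rooted tree $T$ we use the following notation. Every vertex counts as
its own ancestor.
\begin{itemize}
\itemsep0em
\item $T(w)$: the subtree formed by $w$ and its descendants.
\item $\lev(v)$: the number of tree edges between $v$ and the root. The
{\em height} of $T$ is its largest level.
\item $F[U]$ and $F-S$: the subgraphs of a graph $F$ induced by $U$ and by the
vertices outside $S$, respectively.
\end{itemize}

Two vertices are {\em unrelated} if neither is an ancestor of the other, and a
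{\em cross edge} is an edge with unrelated endpoints. A rooted spanning tree
is a DFS tree exactly when it has no cross edge. For a connected graph held in
memory, ordinary DFS builds one from any given root in linear
time~\cite{Tarjan72}.

Our algorithm maintains a spanning tree $T$ of $G$ rooted at $r$, together
with a number $\ell$ that measures its progress.

\invbox{{\bf Invariant $\II_\ell$:} The endpoints of every cross edge of $T$
have their lowest common ancestor at level $\ell$ or greater.}

Every spanning tree satisfies $\II_0$. A tree of height at most $\ell$ that
satisfies $\II_\ell$ is a DFS tree, because the endpoints of a cross edge
would lie at levels greater than $\ell$. We need one standard property of DFS
trees.

\begin{lemma}[Separator Property]\label{lem:sep}
Let $x$ and $y$ be unrelated vertices in a DFS tree $T$ of a connected graph
$H$, and let $S$ be the set of their common ancestors. Then $x$ and $y$ lie in
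different components of $H-S$.
\end{lemma}
\begin{proof}
Neither $x$ nor $y$ is in $S$. Let $c$ be the ancestor of $x$ outside $S$ that
is closest to the root. Then $T(c)$ contains $x$ but not $y$. As there are no
cross edges, every edge of $H$ that leaves $T(c)$ ends at a proper ancestor of
$c$, and all of these are in $S$.
\end{proof}

\section{Thinning a stored graph}\label{sec:thin}
Let $F$ be a simple graph on at most $n$ vertices that is held in memory. We
want to discard all but $O(nk)$ of its edges, while preserving the components
of $F-S$ for every set $S$ of at most $k$ vertices.

\subsection{Algorithm}
We {\em scan} the vertices one at a time. For an unscanned vertex $v$, let
$\cnt(v)$ be the number of its scanned neighbours in $F$. Each step scans an
unscanned vertex $u$ whose count is largest. For every unscanned neighbour $v$
of $u$, we {\em keep} the edge $(u,v)$ if $\cnt(v)\le k$ and {\em drop} it
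otherwise, and then we increase $\cnt(v)$ by one. The output
$\textsc{Thin}(F)$ consists of all vertices of $F$ and the kept edges.

Each vertex keeps at most $k+1$ edges to vertices scanned before it, so the
output has at most $(k+1)n$ edges. To find $u$ quickly, store the unscanned
vertices in doubly linked lists, one for each value of the count. Increasing a
count takes $O(1)$ time. The largest count rises by at most one per step, so a
pointer to the highest nonempty list moves $O(n)$ times in all. Hence the
procedure uses $O(n+|E(F)|)$ time and space.

\subsection{Correctness}

\begin{lemma}[Thinning Property]\label{lem:thin}
Let $H=\textsc{Thin}(F)$. For every set $S$ of at most $k$ vertices, $H-S$ and
$F-S$ have the same components.
\end{lemma}
\begin{proof}
Fix $S$. Between steps, let $s\le k$ denote the number of scanned vertices of
$S$. Call a vertex $v$ {\em heavy} if it is unscanned, $v\notin S$, and
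$\cnt(v)>s$. We claim that the following holds between any two steps, where
$H$ always denotes the final output.

\invbox{{\bf Invariant $\II_S$:} All heavy vertices lie in the same component
of $H-S$.}

Initially no vertex is heavy. Consider a step that scans $u$.
\begin{enumerate}
\item Suppose $u\in S$. Then $s$ rises by one and every count rises by at most
one, so no vertex becomes heavy.
\item Suppose $u\notin S$, so that $s$ is unchanged. If any vertex was heavy
before the step, then so was $u$, whose count was largest. By $\II_S$, all
previously heavy vertices are therefore in the component of $u$. A vertex $v$
that becomes heavy is a neighbour of $u$ and had $\cnt(v)=s\le k$. Hence
$(u,v)$ is kept, and $v$ is in the component of $u$ as well.
\end{enumerate}
This proves the claim. Now let $(u,v)$ be an edge of $F-S$ that is dropped
while $u$ is scanned. Just before that step,
$\cnt(u)\ge\cnt(v)>k\ge s$, so $u$ and $v$ were both heavy. Thus the endpoints
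of every dropped edge of $F-S$ remain connected in $H-S$.
\end{proof}

\section{Final algorithm}\label{sec:final}
The algorithm works in rounds of one pass each. We first describe what a pass
stores, and then how the tree is updated.

\subsection{Processing of Edges}
A pass is given a set $U\subseteq V$ and ignores all edges outside $G[U]$. It
maintains a buffer $H$, which is a graph on $U$ that starts with no edges.
Each arriving edge of $G[U]$ is added to $H$. Whenever $H$ reaches $2(k+1)n$
edges, it is replaced by $\textsc{Thin}(H)$.

\begin{lemma}\label{lem:pass}
At the end of the pass, $H-S$ and $G[U]-S$ have the same components for every
set $S\subseteq U$ of at most $k$ vertices. The pass uses $O(nk)$ space and
$O(m+n)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:thin}, thinning never changes the components of $H-S$. They
are therefore the same as if no edge had been dropped. Each thinning takes
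$O(nk)$ time and space and drops at least $(k+1)n$ edges. An edge is dropped
at most once in the pass, so all thinnings together take $O(m)$ time.
\end{proof}

\subsection{Algorithm}
Start with $\ell=0$. A round consists of the following steps.
\begin{enumerate}
\item Let $U$ be the set of vertices of $T$ at level $\ell$ or greater. Make
one pass to compute the buffer $H$ for $U$.
\item For each vertex $w$ at level $\ell$, replace $T(w)$ by the tree built by
a DFS of $H$ from $w$.
\item Increase $\ell$ by $k$. If the height of $T$ is now at most $\ell$, stop
and output $T$.
\end{enumerate}
No initial tree has to be computed. In the first round $U=V$, and $r$ is the
only vertex at level $0$, so the round simply sets $T$ to a DFS tree of $H$
rooted at $r$. For the analysis we may take the initial $T$ to be any spanning
tree of $G$ rooted at $r$.

\subsection{Correctness and Analysis}

\begin{lemma}\label{lem:round}
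Suppose $T$ satisfies $\II_\ell$ at the start of a round. Then Step~2 replaces
each $T(w)$ by a tree with the same root and vertex set, and the resulting
spanning tree $T'$ satisfies $\II_{\ell+k}$.
\end{lemma}
\begin{proof}
The subtrees $T(w)$ with $\lev(w)=\ell$ partition $U$, and each is connected.
An edge between two of them would be a cross edge violating $\II_\ell$. So
their vertex sets are the components of $G[U]$. By Lemma~\ref{lem:pass} with
$S=\emptyset$, they are also the components of $H$. This proves the first
assertion.

Let $(x,y)$ be a cross edge of $T'$. A vertex outside $U$ has level less than
$\ell$, and it has the same ancestors and descendants in $T'$ as in $T$. If
$x$ or $y$ were outside $U$, then $(x,y)$ would therefore be a cross edge of
$T$ violating $\II_\ell$. So $x,y\in U$, and since they are adjacent they lie
in the same subtree $T'(w)$ with $\lev(w)=\ell$.

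Let $z$ be their lowest common ancestor in $T'$, and let $S$ be the vertex set
of the path in $T'$ from $w$ to $z$. The tree $T'(w)$ is a DFS tree of a
component of $H$, so by Lemma~\ref{lem:sep} the vertices $x$ and $y$ lie in
different components of $H-S$. But they are adjacent in $G[U]-S$. By
Lemma~\ref{lem:pass} this forces $|S|\ge k+1$, and hence
$\lev(z)=\ell+|S|-1\ge\ell+k$.
\end{proof}

By induction, $T$ satisfies $\II_{pk}$ after $p$ rounds. The algorithm stops
at the latest when $\ell\ge n$. When it stops, $T$ has height at most $\ell$
and satisfies $\II_\ell$, so it is a DFS tree of $G$.

Next we count the passes. Suppose there are $p$ rounds, and let
$\ell=(p-1)k$. At the start of the last round $T$ has height greater than
$\ell$. (For $p=1$ this holds because $n\ge2$, and otherwise because the
previous round did not stop.) So some subtree $T(w)$ with $\lev(w)=\ell$ has
at least two vertices. Its replacement has the same root and vertex set, so
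$w$ has a child in the output tree. Therefore $h>(p-1)k$, which means
$p\le\lceil h/k\rceil$.

Finally, Step~1 takes $O(nk)$ space and $O(m+n)$ time by
Lemma~\ref{lem:pass}. The searches in Step~2 run on disjoint components of
$H$, which has at most $\min\{m,2(k+1)n\}$ edges, so they obey the same
bounds. Storing $T$ and recomputing its levels takes $O(n)$ space and time.
This completes the proof of the theorem, which we restate.

\begin{thmMain}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges, and let
$k\ge 1$ be an integer. A deterministic streaming algorithm computes a DFS
tree of $G$ in at most $\lceil h/k\rceil$ passes, where $h$ is the height of
the computed tree. It uses $O(nk)$ space and $O(m+n)$ time in each pass.
\end{thmMain}

\noindent\textbf{Remark:} Simplicity of the graph is needed only in
Section~\ref{sec:thin}, where one step must raise each count by at most one.
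If the stream contains loops or parallel edges, we ignore the loops and remove
duplicates from the buffer by radix sort before each thinning. The bounds are
unchanged.

\section{Conclusion}
The trade-off of Khan and Mehta follows from two elementary facts. Common
ancestors in a DFS tree form a separator, and maximum cardinality search thins
a graph to $O(nk)$ edges without creating a new separation by at most $k$
vertices. The second fact has a direct proof by a single invariant. The
resulting algorithm needs only arrays and linked lists, and its analysis uses
neither dynamic DFS nor any theorem about connectivity.

As in~\cite{KhanM19}, $h$ is the height of the tree that the algorithm happens
to build. The proof gives no bound in terms of the smallest height of a DFS
tree of $G$.

\appendix
\section{Pseudocodes}\label{sec:code}

\begin{algorithm}[H]
$H\leftarrow$ the vertices of $F$, with no edges\;
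Mark every vertex $v$ unscanned and set $\cnt(v)\leftarrow0$\;
\While{some vertex is unscanned}{
  $u\leftarrow$ an unscanned vertex with the largest count\;
  Mark $u$ scanned\;
  \ForEach{unscanned neighbour $v$ of $u$ in $F$}{
    \lIf{$\cnt(v)\le k$}{add $(u,v)$ to $H$}
    $\cnt(v)\leftarrow\cnt(v)+1$\;
  }
}
\Return{$H$}\;
\caption{$\textsc{Thin}(F)$, the procedure of Nagamochi and
Ibaraki~\cite{NagamochiI92}.}
\end{algorithm}

\bigskip

\begin{algorithm}[H]
$\ell\leftarrow0$, \ $U\leftarrow V$, \ $T\leftarrow$ the single vertex $r$\;
\Repeat{the height of $T$ is at most $\ell$}{
  $H\leftarrow$ the vertices of $U$, with no edges\;
  \ForEach{edge $(x,y)$ of the stream with $x,y\in U$}{
    Add $(x,y)$ to $H$\;
    \lIf{$H$ has $2(k+1)n$ edges}{$H\leftarrow\textsc{Thin}(H)$}
  }
  \ForEach{vertex $w$ of $T$ at level $\ell$}{
    Replace $T(w)$ by the tree built by a DFS of $H$ from $w$\;
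  }
  $\ell\leftarrow\ell+k$, \ $U\leftarrow\{v:\lev(v)\ge\ell\}$\;
}
\Return{$T$}\;
\caption{Building a DFS tree of $G$ rooted at $r$, with one pass per
iteration of the outer loop.}
\end{algorithm}

\end{document}
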